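\documentclass[12pt]{amsart}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\im{\operatorname{im}}
\newcommand\ad{\operatorname{ad}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Span{\operatorname{Span}}
\newcommand\sll{\mathfrak{sl}_2}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}

\begin{document}

\title[Central extensions of arbitrary dimension]{Central extensions of arbitrary dimension with nontrivial central representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centre acts nontrivially in cohomology for three classes of central extensions, of arbitrary dimension, of nilpotent Lie algebras with an abelian ideal of codimension one. The first class contains all one-dimensional extensions and the second consists of all naturally graded ones. We also give conditions for a prescribed central element to act nontrivially; in characteristic two, no condition is needed.
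\end{abstract}

\maketitle

\section{Introduction}

All Lie algebras are finite dimensional and, except in Theorem~\ref{t:two}, real or complex. Contraction $i_z$ with an element $z$ of the centre $Z(L)$ of a Lie algebra $L$ anticommutes with the differential of $\Lambda L^*$. The cohomology $H^*(L)$ with trivial coefficients thus becomes a module over $\Lambda Z(L)$, known as the \emph{central representation}. It is \emph{nontrivial} if some $i_z$ is nonzero on $H^*(L)$.

Cairns and Jessup \cite{CJ1} conjectured that this is always the case when $L$ is nilpotent. They verified the conjecture for several families and showed that nilpotency cannot be dropped; faithfulness is studied in \cite{CJ1,CJ2}. Pestov \cite{SP} settled the $2$-step case. Cairns, Jessup and Nikolayevsky \cite{CJN} proved the conjecture when $L$ is a central extension, by a one-dimensional space, of a nilpotent algebra with an abelian ideal of codimension one. Their proof rests on the Lefschetz property and on a normal form for a $2$-form together with a nilpotent map preserving it. Neither tool is available for an arbitrary system of $2$-forms, which is what an extension of higher dimension involves. The purpose of this paper is to treat such extensions.

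Let $I$ be an ideal of $L$ with $[I,I]\subset Z(L)$. Denote by $\mathfrak g(I)$ the Lie algebra of endomorphisms $X$ of $I/Z(I)$ satisfying $[Xx,y]+[x,Xy]=0$ for all $x,y$, where the bracket is viewed as a map $\Lambda^2(I/Z(I))\to[I,I]$. For every $u\in L$, the derivation $\ad_u$ induces an element of $\mathfrak g(I)$.

\begin{theorem}\label{t:main}
Let $L$ be a nilpotent Lie algebra, $C\ne0$ a central subspace of any dimension, and $I\supset C$ an ideal of codimension one with $I/C$ abelian. Let $u\in L\setminus I$. Each of the following conditions implies that the central representation of $L$ is nontrivial.
\begin{enumerate}[{\rm (a)}]
\item The element of $\mathfrak g(I)$ induced by $\ad_u$ is zero or lies in a subalgebra isomorphic to $\sll$.
\item $L$ is naturally graded, that is, it has a grading $L=\bigoplus_{i\ge1}L_i$ and is generated by $L_1$.
\item $C$ has an $\ad_u$-invariant complement in $I$.
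\end{enumerate}
In cases {\rm (a)} and {\rm (c)}, some element of $C$ acts nontrivially.
\end{theorem}

By the Jacobson--Morozov theorem, (a) holds whenever $\mathfrak g(I)$ is the Lie algebra of a reductive algebraic subgroup of $GL(I/Z(I))$. If $\dim C=1$, then $\mathfrak g(I)$ is a symplectic algebra, so (a) is automatic and we recover the theorem of \cite{CJN}. Case (c) is proved below for ideals of any codimension. Theorem~\ref{t:main} also covers the $2$-step algebras, for which we claim no novelty.

Condition (a) bounds neither $\dim [I,I]$ nor the nilpotency class. For example, take any linear map $b:\Lambda^2M\to C$, an $\sll$-module $Y$ with a nondegenerate invariant symmetric form $g$, and a vector space $T$. Let $I=(M\otimes Y)\oplus T\oplus C$, with bracket $b\otimes g$ and with $T\oplus C$ central. Then $\ad_u$ may be any nilpotent map that kills $C$, preserves $T\oplus C$, and acts on the quotient $M\otimes Y$ as a nilpotent element of $\sll$.

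Our second result concerns a prescribed central element.

\begin{theorem}\label{t:each}
Let $z\ne0$ be a central element of a nilpotent Lie algebra $L$. Let $D$ be a derivation of $L$, possibly zero, with $Dz=0$, and let $L^0$ be its generalised kernel. Then $z$ acts nontrivially on $H^*(L)$ in each of the following cases.
\begin{enumerate}[{\rm (a)}]
\item $z\notin[L^0,[L^0,L^0]]$.
\item $L^0$ has an ideal $J$ of codimension at most two with $z\notin[J,J]$.
\item $L^0$ has an ideal $I$ of codimension one with $\dim[I,I]\le1$.
\end{enumerate}
\end{theorem}

Taking $D=0$, we see that \emph{every} nonzero central element acts nontrivially for the algebras of \cite{CJN}, and also for all nilpotent algebras with an abelian ideal of codimension two. In one characteristic we obtain the whole conjecture, in this stronger form.

\begin{theorem}\label{t:two}
Over a field of characteristic two, every nonzero central element of a nilpotent Lie algebra acts nontrivially in cohomology.
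\end{theorem}

We do not settle the conjecture in characteristic zero. In particular, we do not know whether Theorem~\ref{t:main} holds when none of (a), (b), (c) is assumed.

\section{Preliminaries}

Our hypotheses pass to the complexification and our conclusions descend from it, so we work over $\mathbb C$ until the proof of Theorem~\ref{t:two}. Exterior products are written by juxtaposition.

\subsection{Reduction to relations among $2$-forms}

Let $V$ be a finite dimensional vector space, let $\Omega_1,\dots,\Omega_m\in\Lambda^2V$ with $m\ge1$, and let $\cJ\subset\Lambda V$ be the ideal they generate. The $\Omega_j$ may be linearly dependent, or zero. Their \emph{support} is the smallest subspace $S$ with all $\Omega_j\in\Lambda^2S$. A \emph{relation} of degree $k$ is an $m$-tuple $a=(a_j)$ in $\Lambda^kV$ with $\sum\Omega_ja_j=0$. It is \emph{essential} if some $a_j\notin\cJ$. Essential relations exist by Lemma~\ref{l:euler} below; let $\kappa$ be their least degree.

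Suppose we are also given $\epsilon_1,\dots,\epsilon_m\in V$ and a nilpotent endomorphism $\theta$ of $V$, extended to a derivation of $\Lambda V$, with $\theta\Omega_j=0$ for all $j$. We write $\ker\theta$ and $\im\theta$ for the kernel and image in $\Lambda V$. Consider two conditions, of which the first is the analogue for several forms of those in \cite[Proposition~1]{CJN}.
\begin{enumerate}[{\rm (A)}]
\item There is an essential relation $a$ with $\theta a_j=0$ for all $j$ and $\sum\epsilon_ja_j\in\im\theta+\cJ$.
\item For some $k\le\kappa$ there are $a_1,\dots,a_m\in\Lambda^kV$, not all in $\im\theta+\cJ$, with $\sum\Omega_ja_j\in\im\theta$.
\end{enumerate}

\begin{proposition}\label{p:sl}
Suppose that $\sll$ acts on the support $S$, possibly trivially, with raising operator $\theta|_S$, and that it annihilates every $\Omega_j$. Then {\rm (A)} or {\rm (B)} holds.
\end{proposition}

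\begin{proposition}\label{p:gr}
Suppose that $V=\bigoplus_{i\ge1}V_i$, that $\theta V_1=0$, and that $\theta$ maps $V_{i+1}$ injectively into $V_i$ for $i\ge1$. Suppose also that there are integers $N_j\ge2$ with $\Omega_j\in\sum_iV_iV_{N_j-i}$ and $\epsilon_j\in V_{N_j-1}$. Then {\rm (A)} holds.
\end{proposition}

We will use the Koszul complex $\cK=\Lambda(z_1^*,\dots,z_m^*)\otimes\Lambda V$, with differential $\partial=\sum\Omega_ji_j$, where $i_j$ is the contraction dual to $z_j^*$. An element has \emph{bidegree} $(q,k)$ if it has degree $q$ in the $z_j^*$ and degree $k$ in $V$. The homology in this bidegree is denoted $H_{q,k}$. The boundaries with $q=0$ form the ideal $\cJ$, and $\sum z_j^*a_j$ is a cycle exactly when $a$ is a relation.

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm (a),(b)} assuming the Propositions]
Choose a basis $z_1,\dots,z_m$ of $C$ and forms $z_j^*\in L^*$ with $z_j^*(z_l)=\delta_{jl}$ and $z_j^*(u)=0$. Let $u^*$ vanish on $I$, with $u^*(u)=1$, and let $V\cong(I/C)^*$ be the annihilator of $\mathbb Cu\oplus C$. Then
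\[
du^*=0,\qquad d\phi=u^*\theta\phi\quad(\phi\in\Lambda V),\qquad dz_j^*=\Omega_j+u^*\epsilon_j,
\]
with $\theta$, $\Omega_j$, $\epsilon_j$ as above, and $\cK$ is the cochain complex of $I$. For $\Gamma,\Gamma'\in\cK$ we have, with the convention $\theta z_j^*=0$,
\begin{equation}\label{eq:d}
d(\Gamma+u^*\Gamma')=\partial\Gamma+u^*\Big(\theta\Gamma+\sum\epsilon_ji_j\Gamma-\partial\Gamma'\Big).
\end{equation}

Assume (A), and write $\sum\epsilon_ja_j+\sum\Omega_j\alpha_j+\theta\gamma=0$. The form $\omega=\sum z_j^*(a_j+u^*\alpha_j)+\gamma$ is closed. If $a_l\notin\cJ$, then $i_l\omega$ is not exact, because its restriction $a_l$ to $I$ is not.

Assume (B), with $\sum\Omega_ja_j=\theta f$ and $a_l\notin\im\theta+\cJ$. The form $\omega=\sum z_j^*u^*a_j-f$ is closed, and $i_l\omega=u^*a_l$. Suppose that $u^*a_l=d(\Gamma+u^*\Gamma')$, with $\Gamma$ of degree $k$, and let $\gamma+\sum z_j^*\psi_j$ be the part of $\Gamma$ with $q\le1$. By \eqref{eq:d}, $\psi$ is a relation and $a_l\equiv\theta\gamma+\sum\epsilon_j\psi_j$ modulo $\cJ$. The degree of $\psi$ is $k-1<\kappa$, so all $\psi_j\in\cJ$. This contradicts the choice of $l$. Hence each of (A) and (B) implies that some $z_l$ acts nontrivially.

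In case (a), the support is $S=(I/Z(I))^*$, and Proposition~\ref{p:sl} applies to the dual action of $\sll$.

In case (b) we may assume that $Z(L)\subset[L,L]$, since a central element outside $[L,L]$ acts nontrivially on $H^1(L)$. As $I\supset[L,L]$, the ideal $I$ is graded and we may replace $C$ by the graded subspace $Z(L)$. Take $u\in L_1$, and take $z_j$, $z_j^*$ homogeneous of degree $N_j\ge2$. Since $L_1$ generates $L$ and $I/C$ is abelian, $\ad_u$ maps $(I/C)_i$ onto $(I/C)_{i+1}$ for $i\ge1$. Dualising, we obtain the hypotheses of Proposition~\ref{p:gr}.
\end{proof}

\subsection{Relations of least degree}

The next lemma takes the place of the Lefschetz property. Its proof uses the familiar device of differentiating a syzygy and applying Euler's formula.

\begin{lemma}\label{l:euler}
Let $1\le q\le m$. Then $H_{q,k}\ne0$ for some $k$. For the least such $k$, no nonzero class in $H_{q,k}$ is annihilated by all the $i_j$. In particular, $\kappa$ exists and is the least $k$ with $H_{1,k}\ne0$.
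\end{lemma}

\begin{proof}
Suppose that $H_{q,k-1}=0$, and let $\alpha$ be a cycle of bidegree $(q,k)$ with $i_j\alpha=\partial\gamma_j$ for all $j$, where $\gamma_j$ has bidegree $(q,k-2)$. Let $(x_s)$ be a basis of $V$ and $\iota_s$ the dual contractions. Since $\partial\iota_s+\iota_s\partial=\sum_j(\iota_s\Omega_j)i_j$, the elements
\[
\phi_s=\iota_s\alpha+\sum_j(\iota_s\Omega_j)\gamma_j
\]
are cycles of bidegree $(q,k-1)$, hence boundaries. Therefore both
\[
\sum_sx_s\phi_s=k\alpha+2\sum_j\Omega_j\gamma_j
\quad\text{and}\quad
\partial\Big(\sum_jz_j^*\gamma_j\Big)=\sum_j\Omega_j\gamma_j-q\alpha
\]
are boundaries, and so is $(k+2q)\alpha$. This proves the second assertion. It also shows that $H_{q,*}\ne0$ implies $H_{q-1,*}\ne0$. The first assertion follows, as the top form of $\cK$ gives $H_{m,*}\ne0$.
\end{proof}

Suppose that $V=V'\oplus T$ with $S\subset V'$. Then $\cK$ is the tensor product of $\Lambda T$ and the complex for $V'$. Thus $\kappa$ is the same for $V$ and $V'$, and an essential relation in $\Lambda V'$ remains essential in $\Lambda V$ when multiplied by any nonzero homogeneous element of $\Lambda T$.

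\begin{lemma}\label{l:hyp}
Let $V=\mathbb C\xi\oplus V'$ with $\xi\ne0$, and write $\Omega_j=\Omega_j'+\xi\eta_j$, where $\Omega_j'\in\Lambda^2V'$ and $\eta_j\in V'$. Let $g$ be an essential relation for the $\Omega_j'$ in $\Lambda V'$, of least degree $\kappa'$. Then $\xi g$ is an essential relation for the $\Omega_j$, and $\kappa'\le\kappa$.
\end{lemma}

\begin{proof}
We use primes for the objects attached to the $\Omega_j'$. Clearly $\xi g$ is a relation. Choose $l$ with $g_l\notin\cJ'$, and suppose that $\xi g_l=\sum\Omega_j(\psi_j+\xi\chi_j)$ with $\psi_j,\chi_j\in\Lambda V'$ homogeneous. Then $\sum\Omega_j'\psi_j=0$ and $g_l=\sum(\eta_j\psi_j+\Omega_j'\chi_j)$. The relation $\psi$ has degree $\kappa'-1$, so all $\psi_j\in\cJ'$. Hence $g_l\in\cJ'$, a contradiction.

The subcomplex $\xi\cK'$ of $\cK$ has quotient $\cK'$. This gives an exact sequence $H'_{1,k-1}\to H_{1,k}\to H'_{1,k}$, so $H_{1,k}=0$ for $k<\kappa'$ by Lemma~\ref{l:euler}.
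\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}{\rm (c)}]
More generally, let $L=K\oplus U\oplus C$ be nilpotent, where $K$ is a subalgebra of any dimension, $C\ne0$ is central, $[K,U]\subset U$ and $[U,U]\subset C$. Put $V=U^*$, and let $(z_j^*)$ be a basis of $C^*$. The forms $\Omega_j=dz_j^*$ lie in $\Lambda^2V$ and are $K$-invariant.

Take the least $k$ for which the space of $\beta\in\Lambda^kV$ with all $\Omega_j\beta=0$ is nonzero. This space is isomorphic to $H_{m,k}$, and by Engel's theorem it contains a $K$-invariant $\beta\ne0$. Then $\omega=z_1^*\cdots z_m^*\beta$ is closed on $L$. By Lemma~\ref{l:euler} with $q=m$, some $i_j\omega$ has non-exact restriction to $U\oplus C$, and so is not exact.
\end{proof}

\subsection{Invariant relations and weights}

The following construction generalises the forms $\beta_P$ of \cite{CJN}.

\begin{lemma}\label{l:ext}
Let $V=A\oplus B\oplus R$ with $\theta(A\oplus B)\subset A$, and let $1\le r\le m$. Suppose that $\Omega_j\in\Sigma_j+AR$ with $\Sigma_j\in\Lambda^2B$ for $j\le r$, and that $\Omega_j\in RV$ for $j>r$. Let $\sigma$ be the product of a basis of $A$, and let $g$ be an essential relation for $\Sigma_1,\dots,\Sigma_r$ in $\Lambda B$. Then $a=(\sigma g_1,\dots,\sigma g_r,0,\dots,0)$ is an essential relation, and all $\theta a_j=0$.
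\end{lemma}

\begin{proof}
Since $A\sigma=0$ and $\theta\sigma=0$, the tuple $a$ is a relation killed by $\theta$. Setting $R=0$ maps $\cJ$ onto $\Lambda A\otimes(\Sigma_1,\dots,\Sigma_r)$, which does not contain all the $\sigma g_j$.
\end{proof}

\begin{lemma}\label{l:sat}
Let $a$ be an essential relation and $E\subset V$ a subspace, with $\theta a_j=0$ and $(\theta E)a_j=0$ for all $j$. If $\epsilon_j\in E+\theta V$ whenever $a_j\ne0$, then {\rm (A)} holds.
\end{lemma}

\begin{proof}
Choose a homogeneous $f\in\Lambda E$ of greatest degree such that the relation $fa$ is essential. Then $\theta(fa_j)=0$, so $(\theta V)fa_j\subset\im\theta$. By maximality, $Efa_j\subset\cJ$. Thus $fa$ satisfies (A).
\end{proof}

Choose a Jordan basis for $\theta$ on $V$. In a chain $e_1,\dots,e_n$, with $\theta e_1=0$ and $\theta e_{i+1}=e_i$, give $e_i$ the \emph{weight} $n+1-2i$. Let $F^w\subset\Lambda V$ be the span of the monomials of total weight at least $w$, so that $F^wF^{w'}\subset F^{w+w'}$.

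\begin{lemma}\label{l:wt}
Let $\ell$ be the length of the longest chain.
\begin{enumerate}[{\rm (a)}]
\item $F^1\subset\im\theta$ and $F^0\subset\ker\theta+\im\theta$.
\item $V\subset F^{1-\ell}$ and $\theta^{\ell-1}V\subset F^{\ell-1}$.
\item In the setting of Proposition~\ref{p:sl}, the weight spaces $S_w$ of the $\sll$-module $S$ satisfy $S_w\subset F^w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Our weights are those of an action of $\sll$ on $\Lambda V$ with raising operator $\theta$, and (a) holds in each irreducible summand. Assertion (b) is immediate. For (c), note that $S_w$ is spanned by vectors $\theta^sy$ with $y\in S$, $\theta^ny=0$ and $w=1-n+2s$. Such a $y$ is a combination of basis vectors $e_i$ with $i\le n$, so $y\in F^{1-n}$. As $\theta$ raises weights by two, $\theta^sy\in F^w$.
\end{proof}

\section{Proofs of Propositions~\ref{p:sl} and~\ref{p:gr}}

\begin{proof}[Proof of Proposition~\ref{p:sl}]
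We use induction on $\dim V$ and distinguish four cases.

\smallskip
\underline{Case 1: $\dim\theta V\le1$.} If $\theta=0$, take any essential relation. If $\theta V=\mathbb C\xi\ne0$, take one divisible by $\xi$, using Lemma~\ref{l:hyp}; it is killed by $\theta$, since $\theta\xi=0$ and $\im\theta\subset\xi\Lambda V$. Lemma~\ref{l:sat} with $E=V$ gives (A).

From now on $\dim\theta V\ge2$, and in particular $\ell\ge2$.

\smallskip
\underline{Case 2: $\theta^{\ell-1}y\notin S$ for some $y\in V$.} Choose a linear function $\varphi$ on $V$ that vanishes on $S$ but not on $\theta^{\ell-1}y$, and put
\[
T=\Span(y,\theta y,\dots,\theta^{\ell-1}y),\qquad V'=\bigcap_{i=0}^{\ell-1}\ker(\varphi\circ\theta^i).
\]
Both subspaces are $\theta$-invariant, and $S\subset V'$. Every nonzero invariant subspace of $T$ contains $\theta^{\ell-1}y$, so $T\cap V'=0$. Counting dimensions gives $V=V'\oplus T$.

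By induction, (A) or (B) holds for $V'$ and the components of the $\epsilon_j$ in $V'$. If $a$ satisfies (A) there, then $\tau a$ satisfies (A) for $V$, where $\tau$ is the product of a basis of $T$. If $a$ satisfies (B) there, it does so for $V$ as well, because $\kappa$ is unchanged and the projection $\Lambda V\to\Lambda V'$ commutes with $\theta$ and fixes the $\Omega_j$.

\smallskip
In the remaining cases $\theta^{\ell-1}V\subset S$. Put
\[
A=\bigoplus_{w>0}S_w,\qquad B=S_0,\qquad p=\sum_{w>0}w\dim S_w,
\]
and let $R$ be the sum of the $S_w$ with $w<0$ and any complement of $S$ in $V$. The $\Omega_j$ have weight zero in $\Lambda^2S$, so Lemma~\ref{l:ext} applies with $r=m$. A nonzero $\xi\in\theta^{\ell-1}V$ is killed by $\theta$, and so lies in $A\oplus B$. Let $w(\xi)\ge0$ be the least $w$ for which its component $\xi_w\in S_w$ is nonzero.

\smallskip
\underline{Case 3: $w(\xi)<p$ for some such $\xi$.} Write $w=w(\xi)$. We claim that the relation $a=\sigma g$ of Lemma~\ref{l:ext} can be chosen with all $a_j\in\xi F^{p-w}$.

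If $w>0$, extend $\xi_w$ to a basis of $A$ consisting of weight vectors, and then replace $\xi_w$ by $\xi$. This does not alter the product $\sigma$, so the claim holds for any $g$ by Lemma~\ref{l:wt}(c). If $w=0$, use Lemma~\ref{l:hyp} in $\Lambda B$ to choose $g=\xi_0g'$. Then $a_j=\sigma\xi g_j'$, and the claim follows in the same way.

By Lemma~\ref{l:wt}(b) we have $\epsilon_j\xi\in F^0$. Hence $\epsilon_ja_j\in F^{p-w}\subset\im\theta$, and (A) holds.

\smallskip
\underline{Case 4: $w(\xi)\ge p$ for every such $\xi$.} Fix one $\xi$. There are two possibilities.

If $A=0$, then $S=S_0$ is a trivial module containing $\xi$. Let $S'$ be a complement of $\mathbb C\xi$ in $S$. Then $\Omega_j=\Omega_j'+\xi\eta_j$ with $\Omega_j'\in\Lambda^2S'$ and $\eta_j\in S'$, and $\xi\eta_j\in F^{\ell-1}$.

If $A\ne0$, the definition of $p$ forces $A=\theta^{\ell-1}V=\mathbb C\xi$. Since $\dim\theta V\ge2$, we have $\ell\ge3$. The module $S$ is the sum of a trivial module $S'$ and one irreducible module of dimension $2$ or $3$. In dimension $3$, all invariants of $\Lambda^2S$ would lie in $\Lambda^2S'$, contrary to the minimality of $S$. So the dimension is $2$, and $\Omega_j=\Omega_j'+\xi\eta_j$ with $\Omega_j'\in\Lambda^2S'$ and $\eta_j\in S_{-1}$. Here $\xi\eta_j\in F^{\ell-2}$.

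In both situations $\xi\notin S'$, $\theta S'=0$, $S'\subset F^0$ and $\xi\eta_j\in F^1$. Let $g$ be an essential relation of least degree for the $\Omega_j'$ in $\Lambda S'$. Apply Lemma~\ref{l:hyp}, with a complement $V'$ of $\mathbb C\xi$ that contains $S'$ and the $\eta_j$. It shows that $g$ has degree at most $\kappa$ and that $\xi g$ is an essential relation. Moreover,
\[
\theta g_j=0,\qquad \sum\Omega_jg_j=\sum\xi\eta_jg_j\in F^1\subset\im\theta.
\]
So $g$ satisfies (B), unless $g_j\equiv\theta f_j$ modulo $\cJ$ for all $j$ and suitable $f_j$. In the latter event, use $\epsilon_j\xi\in F^0$ to write $\epsilon_j\xi=\omega_j+\theta\rho_j$ with $\theta\omega_j=0$. Then
\[
\epsilon_j\xi g_j\equiv\theta(\omega_jf_j+\rho_jg_j)\pmod{\cJ},
\]
and $\xi g$ satisfies (A).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gr}]
Let $N=\min N_j$, and number the forms so that $N_j=N$ exactly for $j\le r$. Lemma~\ref{l:ext} applies with
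\[
A=\bigoplus_{i<N/2}V_i,\qquad B=V_{N/2},\qquad R=\bigoplus_{i>N/2}V_i,
\]
where $B=0$ if $N$ is odd. Let $a$ be a relation that it provides. Choose the Jordan basis so that $e_i\in V_i$ in every chain. Let $E$ be the span of the last vectors of the chains of length exactly $N-1$. Then $E\subset F^{2-N}$, and $\epsilon_j\in E+\theta V$ for $j\le r$.

If $E=0$ or $N\le3$, then $\theta E\subset A$, and Lemma~\ref{l:sat} gives (A). If $N=4$ and $\dim E=1$, then $\theta E$ is a line in $B$. By Lemma~\ref{l:hyp} we can choose $g$ divisible by a vector spanning this line, and Lemma~\ref{l:sat} applies again.

In all other cases we show that $a_j\in F^{N-1}$. A monomial of $a_j$ is a product of initial segments $e_1\cdots e_s$, one from each chain. If the chain has length $n$, the segment has weight $s(n-s)\ge0$. For $n=N-1$ we have $N/2-1\le s\le N/2$. If $N=4$, there are at least two such chains, and each contributes $2$. If $N\ge5$, there is at least one; since $2\le s\le N-3$, it contributes at least $2(N-3)\ge N-1$.

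Thus $Ea_j\subset F^1\subset\im\theta$. Also $(\theta V)a_j\subset\im\theta$, because $\theta a_j=0$. Hence $a$ satisfies (A).
\end{proof}

\section{Proofs of Theorems~\ref{t:each} and~\ref{t:two}}

Let $z\ne0$ be central in $L$, and let $W$ be the quotient of $L$ by the line through $z$. Choose $z^*\in L^*$ with $z^*(z)=1$. The closed form $e=dz^*\in\Lambda^2W^*$ acts on $M=H^*(W)$ by multiplication. The following consequence of the Gysin sequence holds over any field.

\begin{lemma}\label{l:gysin}
If $z$ acts trivially on $H^*(L)$, then the kernel of $e$ on $M$ is contained in $eM$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in\Lambda W^*$ with $d\alpha=0$ and $e\alpha=d\beta$. Then $z^*\alpha-\beta$ is closed, so its contraction $\alpha$ equals $d(z^*\psi+\chi)$ for some $\psi,\chi\in\Lambda W^*$. This means that $d\psi=0$ and $\alpha=e\psi+d\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:each}]
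We first reduce to $L=L^0$ by passing to an extreme weight. The semisimple part of $D$ is a derivation with kernel $L^0$, and its action on $\Lambda L^*$ commutes with $d$ and $i_z$. Order the additive group $\mathbb C=\mathbb R^2$ lexicographically. Let $P\subset L^*$ be the sum of the eigenspaces with positive eigenvalue, and let $\tau$ be the product of a basis of $P$. The eigenspace of $\Lambda L^*$ with the greatest eigenvalue is $\tau\Lambda(L^0)^*$, and it is a direct summand of the complex.

In particular $d\tau=\chi\tau$ with $\chi\in(L^0)^*$. Up to sign, $\chi(x)$ is the trace of the action of $x$ on $P$, which is zero by nilpotency. Hence $\phi\mapsto\phi\tau$ identifies the cochain complex of $L^0$ with this summand, compatibly with $i_z$. We may therefore assume that $L=L^0$. We may also assume that $z\in[L,L]$, since otherwise $z$ acts nontrivially on $H^1(L)$. Suppose that $z$ acts trivially.

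\smallskip
(a) We take a trace over the dual numbers, an idea borrowed from Gabber's proof of the involutivity of characteristic varieties \cite{Ga}. Choose $z^*$ vanishing on $[L,[L,L]]$. Then $e$ vanishes whenever one argument lies in $[L,L]$, so $e=\sum x_sy_s$ with $x_s,y_s$ closed $1$-forms on $W$.

By Lemma~\ref{l:gysin}, $e$ has no Jordan block of size one on $M$. Thus $M/e^2M$ is a free module, of some rank $n\ge1$, over $\mathbb C[t]/(t^2)$, where $t$ acts as $e$. The forms $x_s$ and $y_s$ act on it as anticommuting endomorphisms, so the trace of $x_sy_s$ over this ring is zero. But the trace of $e$ is $nt\ne0$, a contradiction.

\smallskip
(b) We have $J\supset[L,L]$ and $\dim L/[L,L]\ge2$, so after shrinking $J$ we may assume that its codimension is two. Let $\bar J$ be its image in $W$. Choose $z^*$ vanishing on $[J,J]$, so that $e$ restricts to zero on $\bar J$.

The Hochschild--Serre spectral sequence \cite{HS} is multiplicative, converges to $M$, and has $E_2^{p,*}=H^p(W/\bar J,H^*(\bar J))$ for $p=0,1,2$. Let $h_p$ be the dimension of this space. Euler characteristics give $h_1=h_0+h_2$. The only possible differential is $d_2:E_2^{0,*}\to E_2^{2,*}$; let $\rho$ be its rank. The associated filtration $M\supset M^1\supset M^2$ then satisfies
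\[
\dim M=2(h_0+h_2-\rho),\qquad\dim M^2=h_2-\rho.
\]

Since $[e]\in M^1$, we have $eM\subset M^1$ and $eM^1\subset M^2$. The induced map $M/M^1\to M^1/M^2$ is a restriction of the map $E_2^{0,*}\to E_2^{1,*+1}$ given by multiplication by an element of $E_2^{1,1}$. The top class of $\bar J$ lies in $E_2^{0,*}$, and it is killed by this map for degree reasons. Therefore
\[
\rk e\le(h_0-1)+(h_2-\rho)<\tfrac12\dim M,
\]
which contradicts Lemma~\ref{l:gysin}.

\smallskip
(c) If $z\notin[I,I]$, use (b). Otherwise $[I,I]=\mathbb Cz$, and Theorem~\ref{t:main}(a) applies with $C=\mathbb Cz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
In characteristic two we have $e^2=0$ in $\Lambda W^*$, so the operator $\delta=d+e$ satisfies $\delta^2=0$. We claim that its cohomology is nonzero for every nilpotent $W$ and every closed $2$-form $e$. The proof follows Dixmier's induction \cite{Dix}, the case $W=0$ being clear.

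Let $W'=\ker u^*$ be an ideal of codimension one. Write $e=e'+u^*\epsilon$, and $d\phi=d'\phi+u^*\theta\phi$ for $\phi\in\Lambda(W')^*$. The subcomplex $u^*\Lambda W^*$ and the quotient by it are both isomorphic to $(\Lambda(W')^*,d'+e')$, whose cohomology is nonzero by induction. The connecting map is induced by $\phi\mapsto\theta\phi+\epsilon\phi$. This operator is nilpotent, since $\theta$ is nilpotent and preserves degree while $\epsilon$ raises degree. So the connecting map is not bijective, and the claim follows.

Among the $\delta$-cocycles that are not $\delta$-exact, choose $\alpha=\alpha_k+\alpha_{k+1}+\cdots$, with $\alpha_i\in\Lambda^iW^*$ and $k$ as large as possible. Then $d\alpha_k=0$ and $e\alpha_k=d\alpha_{k+1}$. If $z$ acted trivially, Lemma~\ref{l:gysin} would give $\alpha_k=e\psi+d\chi$, with $\psi$ closed of degree $k-2$ and $\chi$ of degree $k-1$. The cocycle $\alpha-\delta(\psi+\chi)$ would then have no component of degree at most $k$, contradicting the choice of $\alpha$.
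\end{proof}

\begin{thebibliography}{CJN}

\bibitem[CJ1]{CJ1} G.~Cairns and B.~Jessup, \emph{Cohomology operations for Lie algebras}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1569--1583.

\bibitem[CJ2]{CJ2} G.~Cairns and B.~Jessup, \emph{Free submodules for the central representation in the cohomology of Lie algebras}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1919--1923.

\bibitem[CJN]{CJN} G.~Cairns, B.~Jessup and Y.~Nikolayevsky, \emph{A class of nilpotent Lie algebras whose center acts nontrivially in cohomology}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1945--1952; arXiv:1904.08237.

\bibitem[Dix]{Dix} J.~Dixmier, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Acta Sci. Math. (Szeged) \textbf{16} (1955), 246--250.

\bibitem[Ga]{Ga} O.~Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[HS]{HS} G.~Hochschild and J.-P.~Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. (2) \textbf{57} (1953), 591--603.

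\bibitem[Pe]{SP} S.~Pestov, \emph{On the structure of the cohomology of nilpotent Lie algebras}, M.Sc. thesis, University of Ottawa.

\end{thebibliography}

\end{document}
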